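\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Colouring locally colourable graphs using the fewest extra colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose every closed neighbourhood in a graph of large maximum degree $\Delta$ can be coloured with $\Delta+1-t$ colours. Molloy and Reed proved that the whole graph needs no extra colour if $t$ is below roughly $\sqrt\Delta$. We determine what happens beyond their threshold: for $\sqrt\Delta\ll t\ll\Delta$, the number of extra colours needed in the worst case is $(\frac14+o(1))t^2/\Delta$. Inspecting neighbourhoods therefore estimates the chromatic number to within this amount. We also show that estimating it to within $(\frac18-\eps)t^2/\Delta$ is NP-hard.
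\end{abstract}

\section{Introduction and motivation}

When the chromatic number $\chi$ of a graph is close to its maximum degree $\Delta$, we expect to find the reason near a single vertex. The best known form of this expectation involves the clique number $\omega$.

\begin{conjecture}[Reed \cite{reed}]
Every graph satisfies $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

Reed proved the conjecture for graphs with a dominating vertex, and for large $\Delta$ when $\omega/\Delta$ is close to $1$. King \cite{king} showed that a minimum counterexample has $\omega\leq\frac23(\Delta+1)$. Murff and Arsiwalla \cite{ma} recently proved that $\chi\leq\lceil\frac34(\Delta+1)+\frac14\omega\rceil$ for all graphs.

The gap between $\omega$ and $\chi$ has two sources. A closed neighbourhood may need more than $\omega$ colours, and the graph may need more colours than any closed neighbourhood. We do not settle Reed's conjecture. Instead we determine the size of the second gap when $\chi$ is close to $\Delta$. Call a graph {\em locally $\ell$-colourable} if every closed neighbourhood induces an $\ell$-colourable subgraph. Very close to $\Delta$ there is no gap at all:

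\begin{theorem}[Molloy and Reed \cite{mr}]\label{thm:mr}
Let $\Delta$ be sufficiently large and let $\ell=\Delta+1-t$, where $t\geq0$ and $(t+1)(t+2)\leq\Delta$. Then every locally $\ell$-colourable graph of maximum degree at most $\Delta$ is $\ell$-colourable.
\end{theorem}

This fails for slightly larger $t$, and $\ell$-colourability becomes NP-complete \cite{ehk,mr}. Our main result says how badly it can fail.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $\delta>0$ and $C$ such that the following holds. If $\ell=\Delta+1-t$ with $0\leq t\leq\delta\Delta$, then every locally $\ell$-colourable graph $G$ of maximum degree at most $\Delta$ satisfies
$$\chi(G)\leq\ell+\Bigl(\frac14+\eps\Bigr)\frac{t^2}{\Delta}+C.$$
\end{theorem}

The constant $\frac14$ is best possible. To see this we use a multipartite version of the reducers of \cite{ehk,mr}. For $a\in\{1,2\}$ let
$$m=\lceil 2a(\Delta+1)/t\rceil\qquad\text{and}\qquad J=\lfloor t/(2m)\rfloor .$$
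If $\sqrt\Delta\ll t\ll\Delta$, then $J=(1-o(1))t^2/(4a\Delta)$. An {\em $a$-block} is the join of a clique of size $\ell-J$ with a complete $J$-partite graph whose {\em parts} have size $m$. It is $\ell$-colourable and has maximum degree at most $\Delta$. It has two further properties.
\begin{itemize}
\item[(B1)] We can attach $a(\Delta+1)$ new edges to each part without exceeding degree $\Delta$ in the block. Indeed a vertex in a part has degree at most $\ell-1+\lfloor t/2\rfloor$, and receives at most $\lceil t/2\rceil$ new edges if we spread them evenly.
\item[(B2)] In any colouring with $\ell+\sigma$ colours, at least $J-\sigma$ parts are monochromatic. Indeed the parts use disjoint sets of colours, at most $J+\sigma$ in all.
\end{itemize}
Take $n=\lfloor t/J\rfloor$ disjoint $1$-blocks and a clique $Q$ of size $\ell$. Add one edge from each part to each vertex of $Q$, and one edge between any two parts in different blocks, spread as in (B1). The maximum degree is at most $\Delta$. To $\ell$-colour a closed neighbourhood $N[v]$, first colour its intersection with the block or clique containing $v$. The other vertices have degree at most $2t<\ell$ in $N[v]$, so we can finish greedily. In an $(\ell+\sigma)$-colouring of the whole graph, the monochromatic parts have distinct colours, all missing from $Q$. Hence $n(J-\sigma)\leq\sigma$, and $\sigma\geq(\frac14-o(1))t^2/\Delta$.

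Thus for $1\ll\sigma\ll\Delta$, allowing $\sigma$ extra colours moves the threshold in Theorem \ref{thm:mr} to $t=(2+o(1))\sqrt{\sigma\Delta}$. One might hope to estimate $\chi$ much more accurately by looking beyond neighbourhoods. Unless $\mathrm P=\mathrm{NP}$, an efficient algorithm can gain at most a factor of $2+o(1)$:

\begin{theorem}\label{thm:hard}
For every $\eps\in(0,\frac18)$ there are $\delta>0$ and $C$ such that the following holds. Fix $\Delta$ and $\ell=\Delta+1-t$ with $C\sqrt\Delta\leq t\leq\delta\Delta$. For graphs $G$ of maximum degree at most $\Delta$, the problem of distinguishing $\chi(G)\leq\ell$ from $\chi(G)>\ell+ct^2/\Delta$ is solvable in linear time if $c=\frac14+\eps$, and is NP-hard if $c=\frac18-\eps$.
\end{theorem}

To prove Theorem \ref{thm:main} we work in the framework of \cite{reed,mrbook,mr}. We cut the graph into near-cliques and sparse vertices, partition each near-clique into stable sets, and permute the colours of these sets at random. Beyond the range of Theorem \ref{thm:mr}, one such set may have far more than $\Delta$ neighbours, so conflicts are unavoidable. We let them happen and recolour the affected vertices. A vertex with $d$ neighbours in the large stable sets of its own near-clique has at most about $t-d$ neighbours outside it. This trade-off resembles the lopsided degree condition in \cite{king}. It makes the affected vertices induce a graph of degeneracy about $\max_d d(t-d)/\Delta=t^2/(4\Delta)$ or less.

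\section{Colouring the near-cliques}\label{sec:main}

In Sections \ref{sec:main}--\ref{sec:bij} we fix $\eps\leq\frac1{100}$. We take $\theta$ sufficiently small in terms of $\eps$, and $\zeta$ sufficiently small in terms of $\theta$. We set $L=\lceil\zeta^{-7}\rceil$, and take $K$ large and $\delta$ small in terms of $L$. By increasing $C$ we may assume that $\Delta$ is large in terms of all of these.

We may also assume that $G$ is $\Delta$-regular. Otherwise, repeatedly take two copies of $G$ and join the two copies of each vertex of degree less than $\Delta$. This preserves local $\ell$-colourability.

We need four lemmas. The first is a variant of Reed's dense decomposition.

\begin{lemma}\label{lem:dec}
There is a partition $S,C_1,\ldots,C_r$ of $V(G)$ such that:
\begin{enumerate}
\item[(a)] $\bigl||C_i|-\Delta\bigr|\leq\zeta^4\Delta$, and at most $\zeta^4\Delta^2$ edges leave $C_i$;
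\item[(b)] each vertex of $C_i$ has at most $2\zeta\Delta$ neighbours outside $C_i$;
\item[(c)] each vertex outside $C_i$ has at least $\zeta\Delta/2$ non-neighbours in $C_i$;
\item[(d)] each vertex of $S$ has at least $\zeta^6\Delta^2$ non-adjacent pairs of neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\lceil\zeta^6\Delta\rceil\leq\Delta/100$. By \cite[Chapter 15]{mrbook} there are disjoint sets $D_i$ with the following properties. We have $\Delta+1-8d\leq|D_i|\leq\Delta+4d$, and at most $8d\Delta$ edges leave $D_i$. A vertex lies in $D_i$ precisely if it has at least $3\Delta/4$ neighbours there. A vertex in no $D_i$ has at least $d\Delta$ non-adjacent pairs of neighbours.

Obtain $C_i$ from $D_i$ by removing the vertices with more than $\zeta\Delta$ neighbours outside $D_i$. We remove at most $9\zeta^5\Delta$ vertices, which gives (a) and (b). A vertex outside $C_i$ has at most $(1-\zeta)\Delta$ neighbours in $D_i$, which gives (c). A removed vertex has at least $\frac34\zeta\Delta^2-8d\Delta$ non-adjacent pairs of neighbours, which gives (d).
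\end{proof}

We write $e_i\Delta$ for the number of edges leaving $C_i$. For $X\subseteq C_i$, let $\mathrm{out}(X)$ be the number of edges from $X$ to $V(G)\setminus C_i$. The second lemma is our only use of local colourability.

\begin{lemma}\label{lem:part}
Each $C_i$ has a partition into $\ell_i=\Delta+1-t_i$ nonempty stable sets, where
$$\ell_i\leq\ell,\qquad t_i\leq2\zeta^3\Delta,\qquad|C_i|-\ell_i\leq2t_i,\qquad e_i\leq2t_i.$$
\end{lemma}

\begin{proof}
Let $\ell_i=\max\{\chi(G[C_i]),\,\Delta+1-\lceil\zeta^3\Delta\rceil\}$. If the second term attains the maximum, we are done by Lemma \ref{lem:dec}(a). So suppose $\ell_i=\chi(G[C_i])$.

Let $F$ be an $\ell_i$-critical subgraph of $G[C_i]$. It is a join of critical graphs with connected complements. By a theorem of Gallai \cite{gallai}, each such graph $F'$ has at least $2\chi(F')-1$ vertices. This is at least $\frac32\chi(F')$ unless $F'$ is a single vertex. Since $|C_i|<\frac32\ell_i$, the graph $F$ has a dominating vertex, and so $\ell_i\leq\ell$.

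Take an $\ell_i$-colouring of $C_i$ and let $\xi=|C_i|-\ell_i\leq2\zeta^3\Delta$. All but at most $2\xi$ vertices form singleton colour classes, and each singleton has a neighbour in every other class. Every vertex of $C_i$ has at most $3\zeta\Delta$ non-neighbours in $C_i$. By averaging, some singleton has at most $12\zeta\xi\leq\xi/2$ non-neighbours in $C_i$. Thus $\Delta\geq\ell_i-1+\xi/2$, that is, $\xi\leq2t_i$. Finally, a singleton has at most $t_i$ neighbours outside $C_i$, so $e_i\Delta\leq(\Delta+1)t_i+4t_i\cdot2\zeta\Delta\leq2t_i\Delta$.
\end{proof}

The third lemma colours $S$ so that very few colours are common around any $C_i$. Let
$$b_i=\lceil200L+\theta e_i^2/\Delta\rceil.$$

\begin{lemma}\label{lem:sparse}
Let $(1-\delta)\Delta\leq k\leq\Delta$, and for each $i$ let $U_i\subseteq C_i$ satisfy $|C_i\setminus U_i|\leq\zeta^2\Delta$. There are sets $U_i'\subseteq U_i$, a proper $k$-colouring $\varphi$ of $S\cup\bigcup_iU_i'$, and palettes $P_i\subseteq[k]\setminus\varphi(U_i')$ such that
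$$|P_i|=k-|U_i'|-b_i\geq(1-\zeta)\Delta,$$
and for each $c\in P_i$ at most $6\theta\Delta$ edges join $C_i$ to $\varphi^{-1}(c)$.
\end{lemma}

The fourth is a form of the local lemma for permutations \cite{es,ls}. Suppose that for each $i$ we choose, independently and uniformly, a bijection from a set $X_i$ to a palette $P_i$ of the same size. The sets $X_i$ are disjoint. A {\em line} is an element of some $X_i$, or a pair $(i,c)$ with $c\in P_i$. The {\em instruction} ``$x\in X_i$ gets colour $c$'' uses the two lines $x$ and $(i,c)$. A {\em pattern} is a set $E$ of instructions no two of which share a line. We identify it with the event that all its instructions hold. Given $\beta>1$, the {\em cost} of an event $A$ is the minimum of
$$\sum_E\alpha_E\,\beta^{|E|}\Pr(E)$$
over all nonnegative weightings $\alpha$ of the patterns with $\sum_E\alpha_E\mathbf 1_E\geq\mathbf 1_A$. Cost is monotone and subadditive.

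\begin{lemma}\label{lem:bij}
Let $\mathcal A$ be a set of nonempty patterns. Suppose that for each line, the event that some pattern of $\mathcal A$ using this line holds has cost at most $1-\beta^{-1/2}$. Then with positive probability no pattern of $\mathcal A$ holds.
\end{lemma}

We postpone the proofs of Lemmas \ref{lem:sparse} and \ref{lem:bij} and first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keeping $\ell$ fixed, replace $t$ by $\max\{t,\sqrt{K\Delta}\}$, so that now $\ell\geq\Delta+1-t$. Let
$$s=t^2/\Delta\geq K\qquad\text{and}\qquad k=\ell+\lceil(\tfrac14+20\eps)s\rceil.$$
Since $\eps$ is arbitrary, it suffices to $k$-colour $G$. We may assume $k\leq\Delta$.

\medskip\noindent{\bf Step 1: firm, loose and spare classes.}
Partition each $C_i$ into $\ell_i$ nonempty stable sets, called {\em classes}, minimizing the sum of the squares of their sizes. Let $U_i$ be the union of the singleton classes. Then $|C_i\setminus U_i|\leq4t_i\leq\zeta^2\Delta$. Call $C_i$ {\em tight} if $t_i\leq(1+\eps)t$.

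Suppose $C_i$ is not tight. Greedily cut each class into classes $x$ with $\mathrm{out}(x)\leq\theta\Delta$, all but the last having $\mathrm{out}(x)\geq\theta\Delta/2$. Call the resulting classes {\em firm}. We have added at most $16\zeta t_i/\theta\leq\eps t_i/4$ classes. Also $b_i\leq\eps t_i/4$ and $\ell-\ell_i\geq t_i-t\geq\eps t_i/2$. So there are at most $k-b_i$ classes.

Suppose $C_i$ is tight, and let $M=\lceil1/\eps\rceil$. Call the classes of size at most $M+1$ {\em firm}. They too satisfy $\mathrm{out}(x)\leq\theta\Delta$. Let $H_i$ be the union of the other classes. Then $|H_i|\leq3t$, and at most $2t_i/M\leq3\eps t$ classes have more than $M$ vertices. By our choice of partition, each $v\in H_i$ has a neighbour in every class of size at most $M$. Writing $d(v)$ for its degree in $G[H_i]$, we obtain
\begin{equation}\label{eq:trade}
d(v)+\mathrm{out}(v)\leq\Delta-(\ell_i-3\eps t)\leq(1+4\eps)t.
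\end{equation}
In particular $\mathrm{out}(H_i)\leq4t^2$. Greedily cut the classes in $H_i$ into classes $x$ with $\mathrm{out}(x)\leq\Delta/\eps$, and call these {\em loose}. This adds at most $8\eps s$ classes. Since $b_i\leq\eps s$, there are at most $k-b_i-z$ classes, where
$$z=\lfloor(\tfrac14+10\eps)s\rfloor.$$

Apply Lemma \ref{lem:sparse}. Let $X_i$ consist of the classes of $C_i$ outside $U_i'$, together with enough empty classes to make $|X_i|=|P_i|$. If $C_i$ is tight, designate $z$ of the empty classes as {\em spare}.

\medskip\noindent{\bf Step 2: what we require of the bijections.}
We will colour the classes using bijections $X_i\to P_i$. An {\em object outside $C_i$} is a class in some $X_j$ with $j\neq i$, or a {\em precoloured} set $\varphi^{-1}(c)$ with $c\in P_i$. A {\em pair at $C_i$} is a pair $(x,y)$ in which $x\in X_i$ and $y$ is an object outside $C_i$. It {\em coincides} if $x$ and $y$ get the same colour.

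Let $B=1/(\eps\theta)$. The pair $(x,y)$ is {\em separated} if neither member is loose and an edge joins them, or if some member is loose and at least $B$ edges join them. Each class is separated from at most $\theta\Delta$ objects. Our first requirement is:
\begin{itemize}
\item[(R1)] No separated pair coincides.
\end{itemize}
Given (R1), every monochromatic edge has an end in some $H_i$. Call $v\in H_i$ {\em displaced} if there is a coinciding unseparated pair $(x,y)$ such that $v\in x$ and $v$ has a neighbour in $y$.

A {\em test at $C_i$} gives a weight in $[0,1]$ to each pair at $C_i$. Its {\em value} is the total weight of the coinciding pairs. Let $h=\lceil\theta^5s\rceil$. A test whose weights sum to $W$ {\em fails} if its value exceeds
$$(1+5\eps)W/\Delta+2h.$$

For $F\subseteq H_i$, the {\em $F$-test} gives each unseparated pair $(x,y)$ a weight equal to $1/B$ times the number of edges between $x\cap F$ and $y$. For $v\in H_i$, let $F(v)$ be the set of neighbours $u\in H_i$ of $v$ with $d(u)\geq d(v)$. For tight $C_j$ with $j\neq i$, let $d_j(v)=|N(v)\cap H_j|$. The {\em spare test} of $v$ weights the pairs $(x,y)$ with $x$ spare. The weight is $1$ if $y$ contains a neighbour of $v$, and is $\min\{1,d_j(v)/z\}$ if $y$ is a spare class in $X_j$. All unspecified weights are zero. Our second requirement is:
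\begin{itemize}
\item[(R2)] If $v\in H_i$ is displaced, then none of the $F(v)$-test, the $H_i$-test and the spare test of $v$ fails.
\end{itemize}

\medskip\noindent{\bf Step 3: meeting the requirements.}
We apply Lemma \ref{lem:bij} with $\beta=1+\eps$, so that $1-\beta^{-1/2}\geq\eps/4$. Let
$$\rho=\frac{1+\eps}{(1-2\zeta)\Delta},\qquad\text{so that}\qquad\rho\leq k\rho^2\leq\frac{1+3\eps}{\Delta}.$$
A pattern $E$ with $|E|\leq\zeta\Delta$ costs at most $\rho^{|E|}$. Note that $8\leq h$ and $2h+4\leq\zeta\Delta$.

We claim that for every test and every pattern $E$ with $|E|\leq4$,
\begin{equation}\label{eq:tail}
\mathrm{cost}(E\text{ holds and the test fails})\leq\rho^{|E|}(1+\eps)^{-h}.
\end{equation}
We may assume $W>0$. Ignore the pairs $(x,y)$ in which $y$ is coloured by $E$, and those in which $x$ is coloured by $E$ and $y$ is precoloured. At most $8$ ignored pairs coincide. So if the test fails, the other coinciding pairs have weights summing to more than $V+h$, where $V=(1+5\eps)W/\Delta$. As these weights lie in $[0,1]$, their $h$th elementary symmetric function is at least $V^h/h!$.

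Consider $h$ unignored pairs that can coincide simultaneously. Their second entries are distinct, so they form disjoint stars with centres in $X_i$, each having at most one precoloured leaf. Take a star with $m$ leaves. If its centre is coloured by $E$ or it has a precoloured leaf, then its colour is determined and it needs $m$ new instructions. Otherwise it has at most $k$ possible colours and needs $m+1$ new instructions. Thus the event that $E$ holds and these $h$ pairs coincide costs at most $\rho^{|E|}(k\rho^2)^h$. Multiply by $h!/V^h$ and by the product of the $h$ weights, and sum over all choices of pairs. This bounds the cost in \eqref{eq:tail} by
$$\frac{h!}{V^h}\cdot\frac{W^h}{h!}\cdot\rho^{|E|}(k\rho^2)^h\leq\rho^{|E|}\Bigl(\frac{1+3\eps}{1+5\eps}\Bigr)^h,$$
which proves the claim.

A {\em link} of a pair is a minimal pattern that makes it coincide; it has one or two instructions. For (R1) we forbid the links of separated pairs. Those using a given line have total cost at most $6\theta\Delta\rho+\theta\Delta k\rho^2\leq10\theta$, by Lemma \ref{lem:sparse}.

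For (R2), call a pair {\em relevant} if it has positive weight in one of the tests named there, and call its links relevant too. Let $N=s^4$. There are at most $4t^2(1+z+z^2)\leq N\Delta$ relevant pairs at each $C_i$. A class is the second entry of at most $\max\{(1+z)\Delta/\eps,\,4t^2z\}\leq N\Delta$ relevant pairs. So an instruction lies in at most $2N\Delta$ relevant links of size two and at most one of size one. (We count a link once for each pair it belongs to.) This gives two estimates. First, summing over the relevant links $E_1$ using a given line,
$$\sum_{E_1}\rho^{|E_1|}\leq k(2N\Delta\rho^2+\rho)\leq4N.$$
Second, fix a relevant link $E_1$ at $C_i$, and sum over the relevant links $E_2$ at $C_i$ for which $E_1\cup E_2$ is a pattern. Considering in turn those disjoint from $E_1$, those overlapping it partly and those contained in it, we get
$$\sum_{E_2}\rho^{|E_2\setminus E_1|}\leq N\Delta k\rho^2+4N\Delta\rho+3\leq8N.$$

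For each tight $C_i$, forbid every pattern that is a union of relevant links at $C_i$ and forces (R2) to fail at $C_i$. Further coincidences cannot repair such a failure, so avoiding these patterns ensures (R2). Suppose one of them holds and uses a given line. Then some relevant link $E_1$ using this line holds. Some relevant link $E_2$ at the same $C_i$ holds and displaces a vertex $v$, and one of the three tests for $v$ fails. Given $E_2$, there are fewer than $B$ choices of $v$. By \eqref{eq:tail} the cost of all this is at most
$$4N\cdot8N\cdot3B\,(1+\eps)^{-h}\leq96Bs^8(1+\eps)^{-\theta^5s}\leq\theta,$$
since $s\geq K$. As $11\theta\leq\eps/4$, Lemma \ref{lem:bij} gives bijections satisfying (R1) and (R2). Fix them.

\medskip\noindent{\bf Step 4: recolouring the displaced vertices.}
The vertices that are not displaced are properly coloured. We recolour the displaced vertices of $C_i$ with its {\em spare colours}, meaning the colours of its spare classes. These appear nowhere in $C_i$.

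Let $v\in H_i$ be displaced. By \eqref{eq:trade},
$$\mathrm{out}(F(v))\leq d(v)\bigl((1+4\eps)t-d(v)\bigr)\leq\tfrac14(1+4\eps)^2t^2.$$
The number of displaced vertices in a set $F$ is at most $B$ times the value of the $F$-test. So the number in $F(v)$ is at most
$$\tfrac14(1+5\eps)(1+4\eps)^2s+2hB\leq(\tfrac14+4\eps)s-1.$$
Likewise $H_i$ contains at most $5s$ displaced vertices. Colouring them greedily in order of decreasing $d(v)$ partitions them into at most $(\frac14+4\eps)s$ stable sets. Cut these into at most $(\frac14+5\eps)s$ stable sets of size at most $6/\eps$, called {\em groups}.

Say that the colour of a spare class $x\in X_i$ is {\em poor} for $v$ if the coinciding pairs $(x,y)$ have total weight more than $\theta$ in the spare test of $v$. The weights of that test sum to at most $3tz$, so its value is at most $4tz/\Delta+2h\leq\theta^4s$. Hence at most $\theta^3s$ colours are poor for $v$. If a spare colour $c$ is not poor for $v$, then no neighbour of $v$ currently has colour $c$, and
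\begin{equation}\label{eq:poor}
\sum_{j\neq i:\ c\text{ is a spare colour of }C_j}d_j(v)\leq\theta z.
\end{equation}
Discard the spare colours of $C_i$ that are poor for more than $\theta s$ displaced vertices. There are at most $5\theta^2s$ of them, so $n_i\geq(\frac14+5\eps)s\geq z/2$ spare colours remain. Add empty groups until $C_i$ has $n_i$ groups.

Apply Lemma \ref{lem:bij} with $\beta=2$ to bijections from the groups to the remaining spare colours. First forbid each instruction giving a group a colour that is poor for one of its vertices. On any line these have total cost at most $2\theta s/n_i\leq8\theta$. Among the other instructions, forbid each two that give the same colour to adjacent groups in different near-cliques. By \eqref{eq:poor}, an instruction lies in at most $6\theta z/\eps$ such patterns. Each costs at most $8/(n_iz)$, so on any line they have total cost at most $48\theta/\eps$. Hence all forbidden patterns can be avoided, and we obtain a proper $k$-colouring of $G$.
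\end{proof}

\section{Colouring the sparse vertices}\label{sec:sparse}

Here we prove Lemma \ref{lem:sparse}. We use the Lov\'asz Local Lemma, the Chernoff bound and Talagrand's inequality as stated in \cite{mrbook}. We also use the lopsided local lemma \cite{es}, in the following form. Suppose each bad event has at most $D\geq1$ designated neighbours, and has probability at most $p$ conditional on avoiding any set of non-neighbours. If $4pD\leq1$, then all bad events can be avoided.

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Say that $w\in S$ is {\em attached} to $C_i$ if it has at least $\theta\Delta$ neighbours there. A vertex is attached to at most $1/\theta$ near-cliques, and at most $\zeta^4\Delta/\theta$ vertices are attached to each near-clique. Whenever $w$ is attached to $C_i$, choose a {\em partner} of $w$ in $U_i$ that is not adjacent to $w$ and has at most $\zeta^2\Delta$ neighbours outside $C_i$. We make all partners distinct, and the partners of any one vertex pairwise non-adjacent. This can be done greedily: of the $\zeta\Delta/2$ or more non-neighbours of $w$ in $C_i$, at most $(2\zeta^2+\zeta^4/\theta+\zeta^2/\theta)\Delta$ are excluded. Let $U_i'$ be the set of partners in $C_i$.

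A vertex $w\in S$ together with its partners forms a stable set, which we call a {\em unit}. The unit is {\em light} if $w$ has no partner and {\em heavy} otherwise. Two units {\em conflict} if an edge joins them or they meet the same $C_i$. We will colour the units so that conflicting units get different colours. A light unit has at most $\Delta$ conflicts. A heavy unit has at most
$$\Delta-\theta\Delta+\zeta^4\Delta/\theta+(\zeta^2\Delta+\zeta^4\Delta/\theta)/\theta\leq k-\theta\Delta/2.$$

\medskip\noindent{\bf The procedure.}
In round $0$, each vertex of $G$ independently chooses a uniform {\em tentative colour} in $[k]$ and a uniform {\em layer} in $[L]$, and becomes {\em active} with probability $\frac12$. A unit inherits these choices from its vertex in $S$. A light unit receives its tentative colour if it is active and no neighbour has the same tentative colour. In the next $L$ rounds we colour the remaining light units in layers $L,L-1,\ldots,1$, one layer at a time. In a further $L$ rounds we do the same for the heavy units.

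For a light unit $u$ in layer $m$ let $f(u)=\max\{\zeta^6\Delta/400,\ m\Delta/(4L)\}$. For a heavy unit let $f(u)=\theta\Delta/2$. We will ensure that $u$ has at least $f(u)$ available colours when its round begins.

We follow each $C_i$ with a potential. Let $W_i$ be the set of units that are disjoint from $C_i$ and send an edge to it. For $u\in W_i$, let $a_u$ be the number of edges between $u$ and $C_i$, divided by $2\theta\Delta$. Then $a_u\leq1$ and $\sum_ua_u\leq e_i/(2\theta)$. After round $0$ set
$$p_u(c)=\mathbf 1[u\text{ has tentative colour }c]+2/f(u).$$
After the round for the type and layer of $u$, replace this by $p_u(c)=\mathbf 1[u\text{ has colour }c]$. Define
$$\Psi_i=\sum_{\substack{A\subseteq[k]\\|A|=b_i}}\ \sum_{(T_c)_{c\in A}}\ \prod_{c\in A}\prod_{u\in T_c}a_up_u(c),$$
where the inner sum is over families of pairwise disjoint triples $T_c\subseteq W_i$. Each term involves any unit at most once.

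\medskip\noindent{\bf Round $0$.}
Averaging over the tentative colour and layer of $u$ gives $\mathbb E\,p_u(c)\leq10\ln L/\Delta$. Different units make independent choices. Using $b_i\geq\theta e_i^2/\Delta$ and $e_i\leq\zeta^4\Delta$, we get
$$\mathbb E\,\Psi_i\leq\binom k{b_i}\Bigl(\frac{5e_i\ln L}{\theta\Delta}\Bigr)^{3b_i}\leq\Bigl(\frac{375e_i\ln^3L}{\theta^4\Delta}\Bigr)^{b_i}\leq\Bigl(\frac{e_i}{\Delta}\Bigr)^{b_i/2}\leq\Delta^{-25L}.$$
For the last step, use $b_i\geq200L$ if $e_i\leq\Delta^{3/4}$, and $b_i\geq\theta\sqrt\Delta$ otherwise.

The next calculation is the standard one from \cite[Chapter 10]{mrbook}. For a light unit $\{v\}$, let $Y_v$ count the colours that are tentative on two non-adjacent active neighbours of $v$. Let $Z_v$ count those among them that are also tentative on both ends of an edge meeting $N(v)$. Consider the event that two given non-adjacent vertices $x,y\in N(v)$ are active, and are the only vertices of $N(v)\cup N(x)\cup N(y)$ with a given tentative colour. Summing over these events gives
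$$\mathbb E(Y_v-Z_v)\geq\zeta^6\Delta^2\cdot k\cdot(2k)^{-2}(1-1/k)^{3\Delta}\geq\zeta^6\Delta/100.$$
Both variables are at most $\Delta$. The choices of one vertex affect each by at most $2$, and each counted colour is certified by at most four vertices. By Talagrand's inequality, the Chernoff bound and Markov's inequality, each instance of the following fails with probability at most $\Delta^{-10}$:
\begin{enumerate}
\item[(i)] a light unit $\{v\}$ has $Y_v-Z_v\geq\zeta^6\Delta/200$;
\item[(ii)] a light unit has at least $\Delta/(3L)$ inactive neighbours in $G$ in every layer;
\item[(iii)] a unit conflicts with at most $2\Delta/L$ units in every layer;
\item[(iv)] $\Psi_i\leq\Delta^{10-25L}$.
\end{enumerate}
Each instance depends on the choices of $O(\Delta^2)$ vertices, and each vertex affects $O(\Delta^2)$ instances. By the local lemma we can fix an outcome in which all of them hold.

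Consider a light unit $\{v\}$ in layer $m$. Until the heavy rounds, only vertices of light units are coloured. For each colour counted by $Y_v-Z_v$, two neighbours of $v$ have that tentative colour, and either both received it or one of them stays uncoloured throughout the light rounds. So $v$ always has at least $k-\Delta+\zeta^6\Delta/200$ available colours. When its round begins, its inactive neighbours in layers $1,\ldots,m$ are uncoloured, so it also has at least $k-\Delta+m\Delta/(3L)$ available colours. Thus it has at least $f(\{v\})$. A heavy unit $u$ always has at least $f(u)$, by the bound on its conflicts.

\medskip\noindent{\bf The later rounds.}
In each round, choose uniformly among the conflict-free extensions of the colouring to the uncoloured units of that round. By (iii), such a unit $u$ conflicts with at most $2\Delta/L\leq f(u)/2$ others in the round. So extensions exist, and conditional on the colours of all other units, $u$ receives any given colour with probability at most $2/f(u)$. By the chain rule, conditional on the colours of the units outside $W_i$, the expected new value of $\Psi_i$ is at most its old value. So with conditional probability at least $1-\Delta^{-10}$, it grows by a factor of at most $\Delta^{10}$.

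This event is determined by the colours in $W_i$, and $W_i$ meets at most $2\Delta^3$ of the sets $W_j$. By the lopsided local lemma there is an extension in which no $\Psi_i$ grows by a factor of more than $\Delta^{10}$. We fix it and continue.

At the end, $\Psi_i\leq\Delta^{10+20L-25L}<1$ for every $i$. If numbers in $[0,1]$ have sum at least $3$, their third elementary symmetric function is at least $1$. So for fewer than $b_i$ colours do the units of $W_i$ with that colour satisfy $\sum a_u\geq3$. Form $P_i$ by removing from $[k]$ the $|U_i'|$ colours used on $U_i'$ and $b_i$ further colours, making sure that all these exceptional colours are removed. Each colour in $P_i$ sends at most $6\theta\Delta$ edges to $C_i$. Finally, $|P_i|\geq(1-\zeta)\Delta$ because $|U_i'|\leq\zeta^4\Delta/\theta$ and $b_i\leq\zeta^8\Delta$.
\end{proof}

\section{Avoiding patterns in random bijections}\label{sec:bij}

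The proof of Lemma \ref{lem:bij} is the usual induction for the local lemma, together with the switching argument of Erd\H os and Spencer \cite{es} (see also \cite{ls}).

\begin{proof}[Proof of Lemma \ref{lem:bij}]
For $\mathcal B\subseteq\mathcal A$, let $\overline{\mathcal B}$ be the event that no pattern of $\mathcal B$ holds. We show by induction on $|\mathcal B|$ that $\Pr(\overline{\mathcal B})>0$ and that $\Pr(E\mid\overline{\mathcal B})\leq\beta^{|E|}\Pr(E)$ for every pattern $E$. This is clear if $\mathcal B$ is empty.

If $\mathcal B'$ is a proper subset of $\mathcal B$, then by induction the probability of any event conditional on $\overline{\mathcal B'}$ is at most its cost. So adding to $\mathcal B'$ any patterns of $\mathcal A$ that use a common line multiplies $\Pr(\overline{\mathcal B'})$ by at least $\beta^{-1/2}$. In particular $\Pr(\overline{\mathcal B})>0$. Given $E$, let $\mathcal B_0$ consist of the patterns of $\mathcal B$ sharing no line with $E$. We can pass from $\mathcal B_0$ to $\mathcal B$ in at most $2|E|$ such steps, so
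$$\Pr(E\mid\overline{\mathcal B})\leq\beta^{|E|}\Pr(E\mid\overline{\mathcal B_0}).$$

Now let $E'$ be any of the $1/\Pr(E)$ patterns that colour the same elements as $E$. Permute each palette so as to turn $E$ into $E'$, fixing the colours used by neither. Any other element whose colour changes receives a colour that $E$ uses in that palette, so no pattern of $\mathcal B_0$ is created. Hence $\Pr(E\cap\overline{\mathcal B_0})\leq\Pr(E'\cap\overline{\mathcal B_0})$. Summing over $E'$ gives $\Pr(E\mid\overline{\mathcal B_0})\leq\Pr(E)$, which completes the induction.
\end{proof}

\section{Looking beyond neighbourhoods}

The example in Section 1 consists of a few blocks around one clique. To prove Theorem \ref{thm:hard} we place blocks along the edges of an expander, so that each serves two cliques. This is where we lose the factor of two. We need the following consequence of the reductions of Khot \cite{khot} and Huang \cite{huang}, whose soundness arguments bound the stability number.

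\begin{theorem}[Khot; Huang]\label{thm:khot}
There are arbitrarily large $q$ for which, for some $D$, the following problem is NP-hard. Given a graph $F$ of maximum degree at most $D$, distinguish the case that $F$ is $q$-colourable from the case that every stable set of $F$ has fewer than $|V(F)|/q^3$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
For $c=\frac14+\eps$, it suffices by Theorem \ref{thm:main} (applied with $\eps/2$) to check whether every closed neighbourhood is $\ell$-colourable. For fixed $\Delta$ this takes linear time.

For hardness, fix $q>64/\eps^2$ and $D$ as in Theorem \ref{thm:khot}. Fix $n\geq(16q/\eps)^2$ such that $n-1$ is a prime congruent to $1$ modulo $4$. Given $F$, we can construct in polynomial time an $n$-regular graph $X$ with at least $|V(F)|$ edges and second eigenvalue at most $2\sqrt n$ \cite{lps}. Let $\nu=|V(X)|$. Let $F'$ be the disjoint union of $\lfloor|E(X)|/|V(F)|\rfloor$ copies of $F$, and identify its vertices with distinct edges of $X$. Then $n\nu/4\leq|V(F')|\leq n\nu$.

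We use $2$-blocks. For small $\delta$ and large $C$ we have $(1-\eps)J\geq(\frac18-\eps)t^2/\Delta$, and each of $nJ$, $qJ$ and $DJ$ is at most $t$. For each vertex $x$ of $X$ take a clique $Q_x$ of size $\ell-qJ$. For each vertex $v=xy$ of $F'$ take a $2$-block $B_v$, and add one edge from each of its parts to each vertex of $Q_x\cup Q_y$. For each edge $vv'$ of $F'$, add one edge between each part of $B_v$ and each part of $B_{v'}$. A part receives at most $2\ell+DJ\leq2(\Delta+1)$ edges, and a vertex of $Q_x$ receives at most $nJ$. By (B1) the resulting graph $G$ has maximum degree at most $\Delta$.

Suppose $F$ is $q$-colourable. Set aside $q$ disjoint sets of $J$ colours, and colour the parts of $B_v$ with the set corresponding to the colour of $v$. Each $Q_x$ uses the other $\ell-qJ$ colours, and the clique of $B_v$ uses the $\ell-J$ colours missing from its parts. Thus $\chi(G)\leq\ell$.

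Conversely, suppose $G$ is coloured with $\ell+\sigma$ colours, where $0\leq\sigma\leq(1-\eps)J$. For each colour $\gamma$, let $E_\gamma$ be the set of $v\in V(F')$ for which $B_v$ has a monochromatic part of colour $\gamma$. This is a stable set of $F'$. Viewing $E_\gamma$ as a set of edges of $X$, let $V_\gamma$ be its set of endpoints. If $x\in V_\gamma$ then $\gamma$ is missing from $Q_x$, and $Q_x$ misses $qJ+\sigma\leq2qJ$ colours. Together with (B2), this gives
$$\sum_\gamma|V_\gamma|\leq2qJ\nu\qquad\text{and}\qquad\sum_\gamma|E_\gamma|\geq\eps Jn\nu/4.$$
So some colour $\gamma$ has $|E_\gamma|\geq\frac{\eps n}{8q}|V_\gamma|>0$. The eigenvalue bound gives
$$2|E_\gamma|\leq n|V_\gamma|^2/\nu+2\sqrt n\,|V_\gamma|,$$
and hence $|V_\gamma|/\nu\geq\frac{\eps}{4q}-\frac2{\sqrt n}\geq\frac{\eps}{8q}$. It follows that $|E_\gamma|\geq(\frac{\eps}{8q})^2n\nu>|V(F')|/q^3$. Some copy of $F$ therefore has a stable set of more than $|V(F)|/q^3$ vertices. So in the second case of Theorem \ref{thm:khot} we have $\chi(G)>\ell+(\frac18-\eps)t^2/\Delta$, as required.
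\end{proof}

The constant in Theorem \ref{thm:main} is exact, but we do not know where between $\frac18$ and $\frac14$ the problem in Theorem \ref{thm:hard} becomes tractable.

\end{document}
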